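# Robust Positivity Problems for Linear Recurrence Sequences of Every Order

Claude

*Autonomous unpublished manuscript*

### A dichotomy for explicitly given neighbourhoods

**Abstract.** Robust Positivity asks whether a linear recurrence produces a non-negative sequence from every initialisation in a given ellipsoid. Vahanwala decided this problem and its two ultimate variants up to order 4, and showed that two of the three are number-theoretically hard at order 5. We locate the frontier of decidability at every order. The *type* of a recurrence records, for each characteristic root, its multiplicity, whether it is real, and whether it is dominant. We give an explicit list of types on which Robust Positivity and Robust Uniform Ultimate Positivity are decidable, and prove that both are number-theoretically hard on every other type. We also decide Robust Non-uniform Ultimate Positivity at order 5, which was left open, and at all orders when no non-real root is repeated. For this third problem, our classification covers all types outside one family, which begins at order 7.

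## 1 Introduction

A linear recurrence $\mathbf a$ of order $\kappa$ is a relation
$$u_{n+\kappa}=a_{\kappa-1}u_{n+\kappa-1}+\dots+a_0u_n,\qquad a_0\neq0 .$$
Each initialisation $\mathbf c=(u_0,\dots,u_{\kappa-1})$ determines a solution, called a Linear Recurrence Sequence (LRS). The *roots* of $\mathbf a$ are those of $X^\kappa-a_{\kappa-1}X^{\kappa-1}-\dots-a_0$. Roots of largest modulus are *dominant*, and $\mathbf a$ is *simple* if no root is repeated. A sequence is *Positive* if all its terms are non-negative, and *Ultimately Positive* if all but finitely many are.

The robust problems ask for these properties throughout a given closed ellipsoid of initialisations. Ultimate Positivity then has a uniform version, in which one threshold must serve the whole ellipsoid, and a non-uniform version. **All input is real algebraic.**

**Related Work.** For a single sequence, Ouaknine and Worrell decided Positivity and Ultimate Positivity up to order 5, and showed that order 6 would require progress in Diophantine approximation [10]. For simple LRS they decided Positivity up to order 9 [11] and Ultimate Positivity at all orders [12]. Akshay, Bazille, Genest and Vahanwala [1] introduced the robust problems and proved them hard at order 6.

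The closest work is that of Vahanwala [13]. He decided all three robust problems up to order 4. For simple recurrences, he decided Robust Positivity up to order 5 and the uniform ultimate problem at all orders. He proved these two problems hard for general recurrences of order 5, and left the non-uniform problem open at that order.

Preprints of December 2026, including those of He and Jian [7] and Baccetti [3], decide Positivity for all simple LRS by making a classical growth estimate effective. Combined with the reduction in [13], this estimate decides Robust Positivity for all simple recurrences. We regard that consequence as known. What remains is to understand repeated roots.

**Our contribution.** A standard reduction removes roots of unity from the problem (§2). After this reduction, let

- $r$ be the multiplicity of the dominant real root;
- $k$ be the number of dominant conjugate pairs, and $c$ their largest multiplicity;
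- $r'$ and $c'$ be the largest multiplicities of a non-dominant real root and of a non-dominant pair.

Each number is $0$ if there is no such root.

| Dominant roots | Positivity and Uniform Ultimate Positivity | Non-uniform Ultimate Positivity |
|---|---|---|
| $r<c$ | always NO | always NO |
| $r\ge c\ge2$ | hard | hard |
| $c=1,\ r\ge3$ | hard | $(*)$ |
| $c=1,\ r=2$ | decidable if $k=1$, otherwise hard in dimension two | $(*)$ |
| $c=1,\ r=1$ | decidable if simple, otherwise hard | decidable if $c'\le1$, otherwise unclassified |
| $c=0$, $r$ even | decidable | $(*)$ |
| $c=0$, $r\ge3$ odd | decidable if $r'c'=0$, otherwise hard | $(*)$ |
| $c=0,\ r=1$ | decidable in the cases of Definition 5, otherwise hard | $(*)$ |

*Table 1. Main results, valid at all orders. Here $(*)$ means decidable if $\min(r',c')\le1$, and hard otherwise.*

As in [1, 10, 13], "hard" means that a decision procedure would approximate Diophantine constants that are currently inaccessible. It does not mean undecidable. Hardness is proved for **each individual type** concerned.

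The table shows that the parity of $r$ matters. It also shows that the uniform and non-uniform problems are incomparable: each is decidable on types where the other is hard. Some decidable rows place no restriction on the non-dominant roots, so that non-robust Positivity on those rows is as difficult as it is in general.

The effective estimate of [3, 7] is used only for Robust Positivity, and only in cases (b), (g) and (h) of Definition 5. Every other result is independent of these preprints.

**Structure of the paper.** We fix a closed form in §2, and state the problems and decidability theorems in §3. The number theory and the hardness theorem are in §4. Decidability is proved in §5 and §6, and hardness in §7. In §8 we refine the dichotomy to individual recurrences and describe what remains open.

## 2 The exponential polynomial closed form

The *phase* of a root $\lambda$ is $\lambda/|\lambda|$. The phases generate a multiplicative group $\Gamma$. We call the recurrence *torsion-free* if $1$ is the only root of unity in $\Gamma$. In that case its real roots are positive.

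**Lemma 1.** *Given $\mathbf a$, one can compute $M\ge1$ and a torsion-free recurrence $\mathbf a'$ such that, for each $0\le j<M$, the map $(u_n)\mapsto(u_{Mn+j})$ sends the solutions of $\mathbf a$ onto those of $\mathbf a'$. The roots of $\mathbf a'$ are the $M$-th powers of those of $\mathbf a$, each with the largest multiplicity among its preimages.*

*Proof.* Take $M=1$ if $\mathbf a$ is torsion-free. Otherwise let $M$ be the number of roots of unity in the number field generated by the phases. If $g\in\Gamma$ and $g^M$ is a root of unity, then so is $g$, and hence $g^M=1$. Surjectivity follows because $f(n)\lambda^n$ is sent to $\lambda^jf(Mn+j)(\lambda^M)^n$. ∎

**Definition 2.** The *type* of a torsion-free recurrence is the multiset that lists, for each root, its multiplicity, whether it is real, and whether it is dominant. The type of an arbitrary $\mathbf a$ is that of $\mathbf a'$.

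A surjective linear map sends an ellipsoid to an ellipsoid. So an instance of any of our problems is a conjunction of $M$ computable instances for $\mathbf a'$. We may also divide the $n$-th term by the $n$-th power of the dominant modulus. **From now on, recurrences are torsion-free, and the distinct moduli of their roots are $1=\rho_1>\rho_2>\cdots$.** The letter $\tau$ denotes a constant in $(0,1)$, which may change between occurrences.

Compute a basis $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_d)$ of $\Gamma$ using [9], and let $\mathbb T$ be the product of $d$ unit circles. By Kronecker's theorem, every tail of $(\boldsymbol\gamma^n)_n$ is dense in $\mathbb T$. A *trigonometric polynomial* will mean a Laurent polynomial with algebraic coefficients that is real on $\mathbb T$. We test sign conditions on these, and on other semialgebraic functions, by quantifier elimination over the reals.

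A real algebraic solution, or a real algebraic polynomial in such solutions, has a unique finite expansion
$$v_n=\sum_{\sigma>0}\sigma^n\,v^{[\sigma]}(n,\boldsymbol\gamma^n).$$
Here $v^{[\sigma]}(x,z)$ is a polynomial in $x$ whose coefficients are trigonometric polynomials in $z$. We call it the *layer* at $\sigma$. Its *mean* is its average over $z\in\mathbb T$, which is a polynomial in $x$.

If $v\ne0$, its *leading layer* is the non-zero layer with the largest $\sigma$. Let $\nu$ be the degree of that layer in $x$, and let $f(z)$ be its *leading coefficient*. Then
$$v_n=\sigma^nn^\nu\bigl(f(\boldsymbol\gamma^n)+O(1/n)\bigr).\tag{1}$$
When $\nu=0$, the error $O(1/n)$ improves to $O(\tau^n)$. All these constants are computable.

We call $v$, and its leading layer, **critical** if $\nu\ge1$ and $\min_{\mathbb T}f=0$.

**Lemma 3.** *A critical layer contains a term $x^\nu$ with positive coefficient, and a term $x^\nu\chi(z)$ with $\chi$ a non-constant monomial. In particular, its mean tends to $+\infty$ with $x$.*

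*Proof.* The function $f$ is non-negative, is not identically zero, and has a zero. So it has positive average and is not constant. ∎

Let $\mathbf q_n\in\mathbb R^\kappa$ list the basic solutions. These are $n^j\rho^n$ for a real root $\rho$, and $n^j\rho^n\cos n\theta$, $n^j\rho^n\sin n\theta$ for a pair $\rho e^{\pm i\theta}$, with $j$ less than the multiplicity. We call them the *coordinates*, and call $j$ the *degree*. Every solution equals $\langle\mathbf p,\mathbf q_n\rangle$, where $\mathbf p$ is the image of the initialisation under an invertible real algebraic linear map.

Grouping the coordinates by modulus gives
$$\mathbf q_n=\sum_i\rho_i^n\,\mathbf x_i(n,\boldsymbol\gamma^n).$$
The vectors $\mathbf x_i(x,z)$ have disjoint supports and never vanish. Let $\boldsymbol\xi(z)$ be the coefficient of the highest power of $x$ in $\mathbf x_1$. It never vanishes either, and
$$\mathbf q_n=n^{\max(r,c)-1}\bigl(\boldsymbol\xi(\boldsymbol\gamma^n)+O(1/n)\bigr).\tag{2}$$
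When $r\ge c$, let $\mathbf e$ be the unit vector of the coordinate $n^{r-1}$. Then $\langle\mathbf e,\boldsymbol\xi(z)\rangle=1$. If $r>c$, then $\boldsymbol\xi(z)=\mathbf e$ for all $z$.

## 3 Robust Positivity Problems

The input consists of $\mathbf a$, $\mathbf c$ and a positive definite matrix $\mathbf S$. We consider the solutions whose initialisation $\mathbf c'\in\mathbb R^\kappa$ satisfies $(\mathbf c'-\mathbf c)^T\mathbf S(\mathbf c'-\mathbf c)\le1$. The problems are those of [13].

**Problem 1 (Robust Positivity).** Are all these solutions Positive?

**Problem 2 (Robust Uniform Ultimate Positivity).** Is there one index beyond which they are all non-negative?

**Problem 3 (Robust Non-uniform Ultimate Positivity).** Is each of them Ultimately Positive?

In the coordinates of §2, the ellipsoid is $E=\{\mathbf p+\mathbf d:\mathbf d^T\mathbf P^{-1}\mathbf d\le1\}$. Every real algebraic vector $\mathbf p$ and positive definite matrix $\mathbf P$ can occur. Write $P(\mathbf q)=\mathbf q^T\mathbf P\mathbf q$. By the Cauchy–Schwarz inequality,
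$$\min_{\mathbf p'\in E}\langle\mathbf p',\mathbf q\rangle=\langle\mathbf p,\mathbf q\rangle-\sqrt{P(\mathbf q)}.\tag{3}$$
For $\mathbf q\neq0$, the only minimiser is $\mathbf p-\mathbf P\mathbf q/\sqrt{P(\mathbf q)}$. Define
$$Q(\mathbf q)=\langle\mathbf p,\mathbf q\rangle^2-P(\mathbf q),$$
and let $B$ be the symmetric bilinear form with $B(\mathbf q,\mathbf q)=Q(\mathbf q)$.

All our procedures begin by testing the condition
$$\langle\mathbf p,\boldsymbol\xi(z)\rangle\ge\sqrt{P(\boldsymbol\xi(z))}\quad\text{for all }z\in\mathbb T.\tag{N}$$

**Lemma 4.** *If (N) fails, all three problems have answer NO. It always fails when $r<c$. If it holds, then $\langle\mathbf p,\mathbf q_n\rangle>0$ beyond a computable index.*

*Proof.* If (N) fails at $z$, then (3) gives $\mathbf p'\in E$ with $\langle\mathbf p',\boldsymbol\xi(z)\rangle<0$. By (2) and density, this solution is negative infinitely often. If $r<c$, then $\boldsymbol\xi$ has average zero, while the right side of (N) is positive. If (N) holds, its left side has a computable positive lower bound, and (2) applies. ∎

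### 3.1 Uniform variants

Following [13], put $v_n=Q(\mathbf q_n)$. By (3), the whole ellipsoid is non-negative at index $n$ exactly when
$$\langle\mathbf p,\mathbf q_n\rangle\ge0\quad\text{and}\quad v_n\ge0.\tag{4}$$
The only difficulty arises when $v$ is critical. We shall determine exactly when the geometry of $Q$ removes this difficulty.

**Definition 5.** A type is **tame** if it satisfies at least one of the following conditions, and **wild** otherwise.

- (a) $r<c$.
- (b) All roots are simple.
- (c) All roots are real.
- (d) $c=0$ and $r$ is even.
- (e) $r=2$ and $c=k=1$.
- (f) $c=r'=0$.
- (g) $c=0$, $r=r'=1$, and every non-real root is repeated.
- (h) $c=0$, $r=c'=1$, and there is exactly one non-dominant real root, of any multiplicity.

**Theorem 6 (First Main Decidability Result).** *Problems 1 and 2 are decidable on the class of all recurrences of tame type, with the order part of the input.*

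### 3.2 The non-uniform variant

Here only certain points on the surface of the ellipsoid matter, but there may be a continuum of them.

**Theorem 7 (Second Main Decidability Result).** *Problem 3 is decidable on the class of recurrences whose type satisfies one of the following:*

1. *$r<c$;*
2. *$r>c$, $c\le1$ and $\min(r',c')\le1$;*
3. *$r=c=1$ and $c'\le1$.*

*This class contains every recurrence without a repeated non-real root, and every recurrence of order at most 5.*

## 4 Diophantine Approximation

Write $[y]$ for the distance from $y$ to the nearest integer. We use two results from number theory.

**Theorem 8** ([6, Theorem 440]). *If $t$ is irrational and $s$ is real, then $[nt-s]<3/n$ for infinitely many positive integers $n$.*

**Theorem 9.** *Let $f$ be a non-zero trigonometric polynomial, and let $\tau\in(0,1)$ be rational.*

1. *There is an $N$ such that $|f(\boldsymbol\gamma^n)|>\tau^n$ for all $n\ge N$.*
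2. *Such an $N$ can be computed.*

Since $\Gamma$ is torsion-free, $f(\boldsymbol\gamma^n)$ is an algebraic power sum with bases on the unit circle, no two of which have a root of unity as their ratio. For such sums, part 1 is a classical consequence of the Subspace Theorem ([5]; see [8, Theorem 2]). Part 2 is [7, Theorem 1.2]; see also [3, Corollary 3.3]. Both preprints derive it from OpenAI's recent work on Vojta's conjecture, and we use it as a black box.

The following is the sign test of [12], in our notation.

**Lemma 10.** *Let $v$ be non-zero and not critical, with leading coefficient $f$. Then $v$ is Ultimately Positive if and only if $\min f\ge0$. In that case a threshold can be computed. This computation uses Theorem 9(2) only when $\min f=0$.*

*Proof.* If $\min f\ne0$, use (1) and density. If $\min f=0$, then $\nu=0$, and by Theorem 9 the value $f(\boldsymbol\gamma^n)$ eventually exceeds the exponentially small error in (1). ∎

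Let $\mathcal T$ be the set of irrational $t$ for which $e^{2\pi it}$ is algebraic. For $\mathbf t=t\in\mathcal T$, put $\Delta_n=n[nt]$. For $\mathbf t=(t_1,t_2)\in\mathcal T^2$ with $1,t_1,t_2$ linearly independent over $\mathbb Q$, put $\Delta_n=n([nt_1]^2+[nt_2]^2)$. The *approximation type* and the *Lagrange constant* are
$$L(\mathbf t)=\inf_{n\ge1}\Delta_n,\qquad L_\infty(\mathbf t)=\liminf_{n\to\infty}\Delta_n .$$
They are finite by Dirichlet's theorem, and positive exactly when $\mathbf t$ is badly approximable. In neither dimension do we know of a method for approximating them.

**Definition 11.** A problem is *Diophantine hard* if an oracle for it allows one to approximate $L(t)$ to any given precision, for any given $t\in\mathcal T$. It is *Lagrange hard* if the same holds for $L_\infty(t)$. Hardness *in dimension two* is defined in the same way, with pairs $\mathbf t$ as above.

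The one-dimensional notions are those of [1, 10, 13]. We need dimension two for just one family.

**Theorem 12 (Main Hardness Result).**

1. *On the recurrences of any one wild type, Problem 1 is Diophantine hard and Problem 2 is Lagrange hard. The hardness is in dimension two if $r=2$ and $c=1$, and in dimension one otherwise.*
2. *Problem 3 is Lagrange hard on any one type with $r\ge c\ge2$, or with $r>c$ and $r',c'\ge2$.*

## 5 Decidability of Uniform Robustness

We use the following standard property of forms with at most one positive square.

**Lemma 13.** *Let $\mathbf x,\mathbf y$ be linearly independent, with $Q(\mathbf x)=B(\mathbf x,\mathbf y)=0$. Then $Q(\mathbf y)<0$.*

*Proof.* Since $\langle\mathbf p,\mathbf x\rangle^2=P(\mathbf x)>0$, there is an $s$ such that $\mathbf y-s\mathbf x$ is orthogonal to $\mathbf p$. Then $Q(\mathbf y)=Q(\mathbf y-s\mathbf x)=-P(\mathbf y-s\mathbf x)<0$. ∎

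**Lemma 14.** *Let $v_n=Q(\mathbf q_n)$. Its layer at $1$ is $Q(\mathbf x_1)$. If there are non-dominant roots, its other layers above $\rho_2^2$ are the functions $2B(\mathbf x_1,\mathbf x_i)$ with $\rho_2^2<\rho_i<1$. If all layers above $\rho_2^2$ vanish, then $Q(\mathbf x_2(x,z))<0$ for all $x,z$, and*
$$v^{[\rho_2^2]}=Q(\mathbf x_2)+2B(\mathbf x_1,\mathbf x_j).$$
*The last term is present only if some $\rho_j$ equals $\rho_2^2$.*

*Proof.* The layer at $\sigma$ is the sum of the $B(\mathbf x_i,\mathbf x_j)$ with $\rho_i\rho_j=\sigma$. If the layers at $1$ and $\rho_2$ vanish, Lemma 13 applies to $\mathbf x_1(x,z)$ and $\mathbf x_2(x,z)$. ∎

**Proposition 15.** *In cases (b)–(h) of Definition 5, if $v_n=Q(\mathbf q_n)$ is critical, then it is not Ultimately Positive.*

*Proof.* In every case except (e), we show that $v$ is never critical.

**Cases (b) and (c).** In (b), every layer has degree zero. In (c), every layer is independent of $z$.

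**Case (d).** The layer at $1$ is independent of $z$, so it suffices to show that it is non-zero. Otherwise $\langle\mathbf p,\mathbf x_1(x)\rangle^2=P(\mathbf x_1(x))$ identically. The right side has degree $2r-2$ and no real zero. So $\langle\mathbf p,\mathbf x_1(x)\rangle$ has odd degree $r-1$ and no real zero, which is impossible.

**Case (e).** This adapts the order 4 argument of [13]. Let $e^{i\theta}$ generate the group of dominant phases. Write $\mathbf x_1(n,\boldsymbol\gamma^n)=n\mathbf e+\mathbf b(n\theta)$, where $\mathbf b$ is smooth, $2\pi$-periodic, nowhere zero and orthogonal to $\mathbf e$. Then
$$v_n=n^2Q(\mathbf e)+2nB(\mathbf e,\mathbf b(n\theta))+Q(\mathbf b(n\theta))+O(\tau^n).$$
If $Q(\mathbf e)\ne0$, then $v$ is not critical. If $Q(\mathbf e)=0$, Lemma 13 gives $Q(\mathbf b)<0$ at every zero of $B(\mathbf e,\mathbf b)$. In particular, the layer at $1$ is non-zero.

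So if $v$ is critical, $B(\mathbf e,\mathbf b)$ attains the minimum $0$ at some angle $\varphi$, where its derivative also vanishes. By Theorem 8, $n\theta$ is within $6\pi/n$ of $\varphi$ modulo $2\pi$ for infinitely many $n$. Along these indices, $B(\mathbf e,\mathbf b(n\theta))=O(n^{-2})$, and hence $v_n\to Q(\mathbf b(\varphi))<0$.

**Case (f).** The layer at $1$ is independent of $z$. For $i\ge2$, the vector $\mathbf x_i$ has mean zero, and therefore so does $B(\mathbf x_1,\mathbf x_i)$. By Lemmas 3 and 14, no layer above $\rho_2^2$ is critical. If they all vanish, the layer at $\rho_2^2$ has negative mean. It is then the leading layer, and it is not critical.

**Case (g).** By (c), we may assume that there is a non-real root. Let $\rho=\rho_i$ be the largest modulus of such a root, and let $\mathbf y(x,z)$ be the part of $\mathbf x_i$ belonging to non-real roots.

The real roots are simple. So a product of two coordinates has constant mean whenever one factor belongs to a real root. All products in layers above $\rho^2$ are of this kind, so none of those layers is critical.

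Suppose that they all vanish. The layer at $1$ gives $Q(\mathbf e)=0$. The terms of the layer at $\rho$ that depend on $z$ sum to $2B(\mathbf e,\mathbf y)$, so $B(\mathbf e,\mathbf y)=0$. Let $x^j\mathbf y_j(z)$ be the highest term of $\mathbf y$. We have $j\ge1$ by hypothesis, and $Q(\mathbf y_j(z))<0$ by Lemma 13. The mean of the layer at $\rho^2$ is a constant plus the mean of $Q(\mathbf y)$, so it tends to $-\infty$. This layer is therefore leading and not critical.

**Case (h).** Let $\alpha$ be the non-dominant real root. Suppose that the leading layer, at $\sigma$, is critical of degree $\nu$, and consider the two terms given by Lemma 3. Only the coordinates of $\alpha$ can have positive degree.

The term $x^\nu\chi(z)$ must come from multiplying a coordinate of $\alpha$ by one of a non-real root. Hence $1\le\nu\le r'-1$ and $\sigma<\alpha$. The term $x^\nu$ forces $\sigma\in\{\alpha,\alpha^2\}$. So $\sigma=\alpha^2$, and the layers at $1$ and $\alpha$ vanish.

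Let $\mathbf e'$ be the unit vector of $n^{r'-1}\alpha^n$. The layer at $1$ gives $Q(\mathbf e)=0$. The coefficient of $x^{r'-1}$ in the layer at $\alpha$ gives $B(\mathbf e,\mathbf e')=0$. By Lemma 13, $Q(\mathbf e')<0$. The layer at $\alpha^2$ therefore has degree $2r'-2>\nu$, a contradiction. ∎

*Proof of Theorem 6.* Answer NO if (N) fails, which covers case (a). Otherwise compute $v$. Answer NO if $v$ is critical or its leading coefficient takes a negative value. This is correct by (4), Proposition 15 and Lemma 10.

In all remaining cases, including $v=0$, Lemmas 4 and 10 show that (4) holds beyond a computable index. So Problem 2 has answer YES. To decide Problem 1, test (4) up to that index. ∎

Theorem 9(2) is needed only for a leading layer of degree zero with minimum zero. The proof of Proposition 15 shows that this does not occur in cases (c)–(f).

## 6 Decidability of Non-uniform Robustness

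We prove Theorem 7. By Lemma 4 we may assume (N), which disposes of case 1. Put $\mathcal M=\boldsymbol\xi(\mathbb T)$.

**Lemma 16.** *Under (N), Problem 3 has answer YES if and only if $B(\boldsymbol\zeta,\mathbf q_n)$ is Ultimately Positive for every $\boldsymbol\zeta\in\mathcal M$ with $Q(\boldsymbol\zeta)=0$.*

*Proof.* By (N) and (3), $\langle\mathbf p',\cdot\rangle\ge0$ on $\mathcal M$ for every $\mathbf p'\in E$. If the inequality is strict throughout $\mathcal M$, then (2) shows that $\mathbf p'$ gives an Ultimately Positive solution. Equality at $\boldsymbol\zeta$ holds exactly when $Q(\boldsymbol\zeta)=0$ and $\mathbf p'$ is the minimiser $\mathbf p-\mathbf P\boldsymbol\zeta/\langle\mathbf p,\boldsymbol\zeta\rangle$. For this point,
$$\langle\mathbf p',\mathbf q_n\rangle=B(\boldsymbol\zeta,\mathbf q_n)/\langle\mathbf p,\boldsymbol\zeta\rangle,$$
and the denominator is positive. ∎

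### 6.1 At most one point of tangency

In case 2 we have $\mathcal M=\{\mathbf e\}$. So at most one sequence needs testing, namely the real algebraic solution $B(\mathbf e,\mathbf q_n)$. If it were critical, Lemma 3 would give a repeated real root and a repeated pair of the same modulus. The hypotheses exclude this. The sequence is therefore zero or is handled by Lemma 10.

### 6.2 A continuum of tangency

In case 3 we have $\mathbf x_1=\boldsymbol\xi$. Suppose first that $Q$ does not vanish identically on $\mathcal M$. Then the leading layer of $Q(\mathbf q_n)$ is $Q\circ\boldsymbol\xi$, which is non-negative and of degree zero. By Lemma 10, even Problem 2 has answer YES. **We therefore assume that $Q=0$ on $\mathcal M$.**

Identifying $\mathbb R^2$ with $\mathbb C$, we have $\boldsymbol\xi(z)=(1,\chi_1(z),\dots,\chi_k(z),0,\dots,0)$ for monomials $\chi_j$. So $\mathcal M$ is an analytically embedded torus, and $\boldsymbol\xi:\mathbb T\to\mathcal M$ is an open map.

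**Lemma 17.** *There is a $C>0$ such that $B(\boldsymbol\zeta,\boldsymbol\zeta')\ge C\|\boldsymbol\zeta-\boldsymbol\zeta'\|^2$ for all $\boldsymbol\zeta,\boldsymbol\zeta'\in\mathcal M$.*

*Proof.* Put $\hat{\boldsymbol\zeta}=\boldsymbol\zeta/\langle\mathbf p,\boldsymbol\zeta\rangle$. The denominator lies between two positive constants. Since $\hat{\boldsymbol\zeta}-\hat{\boldsymbol\zeta}'$ is orthogonal to $\mathbf p$,
$$2B(\hat{\boldsymbol\zeta},\hat{\boldsymbol\zeta}')=-Q(\hat{\boldsymbol\zeta}-\hat{\boldsymbol\zeta}')=P(\hat{\boldsymbol\zeta}-\hat{\boldsymbol\zeta}').$$
Finally, $\boldsymbol\zeta=\hat{\boldsymbol\zeta}/\langle\mathbf e,\hat{\boldsymbol\zeta}\rangle$ is a Lipschitz function of $\hat{\boldsymbol\zeta}$. ∎

Let $\mathbf q'_n$ be obtained from $\mathbf q_n$ by setting the coordinates of positive degree to zero. Define $\boldsymbol\xi_n=\boldsymbol\xi(\boldsymbol\gamma^n)$ and
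$$m_n=\min_{\boldsymbol\zeta\in\mathcal M}B(\boldsymbol\zeta,\mathbf q_n),\qquad m'_n=\min_{\boldsymbol\zeta\in\mathcal M}B(\boldsymbol\zeta,\mathbf q'_n),\qquad U_n=\{\boldsymbol\zeta\in\mathcal M:B(\boldsymbol\zeta,\mathbf q_n)<0\}.$$
We must decide whether some point lies in infinitely many $U_n$.

Both $\mathbf q_n$ and $\mathbf q'_n$ are exponentially close to $\boldsymbol\xi_n$. So Lemma 17 gives
$$\|\boldsymbol\zeta-\boldsymbol\xi_n\|=O(\tau^n)\quad\text{whenever $\boldsymbol\zeta\in U_n$, or $\boldsymbol\zeta$ attains $m_n$ or $m'_n$.}\tag{5}$$

**Lemma 18.** *It is decidable whether $m'_n=0$ for all large $n$. If not, one can compute an algebraic $\sigma\in(0,1)$ and a continuous semialgebraic function $\phi$ on $\mathbb T$ such that*
$$m'_n=\sigma^n\bigl(\phi(\boldsymbol\gamma^n)+O(\tau^n)\bigr),$$
*and the conclusion of Theorem 9(1) holds for $\phi$.*

*Proof.* The first assertion uses the sign-pattern argument of [2]. By quantifier elimination, the condition $\min_{\boldsymbol\zeta}B(\boldsymbol\zeta,\mathbf q)=0$ depends only on the signs of finitely many computable polynomials $H_j(\mathbf q)$. Every layer of $H_j(\mathbf q'_n)$ has degree zero.

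Set aside those sequences $H_j(\mathbf q'_n)$ that vanish identically, and let $f_j$ be the leading coefficients of the others. By Theorem 9(1), $H_j(\mathbf q'_n)$ eventually has the same non-zero sign as $f_j(\boldsymbol\gamma^n)$. By density, the sign vectors that occur infinitely often are exactly those taken by $(f_j)_j$ at points where no $f_j$ vanishes. These can be listed, which proves the first assertion.

For the second assertion, define
$$\Phi(z,y_2,y_3,\dots)=\min_{\boldsymbol\zeta\in\mathcal M}B\Bigl(\boldsymbol\zeta,\ \boldsymbol\xi(z)+\sum_{i\ge2}y_i\,\mathbf x_i(0,z)\Bigr).$$
Then $m'_n=\Phi(\boldsymbol\gamma^n,\rho_2^n,\rho_3^n,\dots)$. By Lemma 17, at $\mathbf y=0$ the minimum is $0$, it is attained only at $\boldsymbol\xi(z)$, and the Hessian there is positive definite. By compactness and the analytic implicit function theorem, $\Phi$ is analytic near $\mathbb T\times\{0\}$.

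Its Taylor series in $\mathbf y$ therefore converges absolutely, and uniformly in $z$, for small $\mathbf y$. The coefficients are analytic functions of $z$. Since derivatives are first-order definable, they are also computable semialgebraic functions over the real algebraic numbers. Substituting $y_i=\rho_i^n$ and collecting terms gives, for large $n$,
$$m'_n=\sum_\sigma\sigma^n\phi_\sigma(\boldsymbol\gamma^n).$$
Here $\sigma$ ranges over the non-empty products of $\rho_2,\rho_3,\dots$, with repetitions allowed. Only finitely many such products exceed any positive bound.

If $m'_n$ is not eventually zero, some $\phi_\sigma$ is non-zero. Testing the products in decreasing order finds the first such function $\phi=\phi_\sigma$. Taylor's formula gives the stated estimate.

Being semialgebraic, $\phi$ satisfies a relation $g_0+g_1\phi+\dots+g_j\phi^j=0$ whose coefficients are trigonometric polynomials, not all zero (see [4, Chapter 2]). The analytic functions on the connected torus form an integral domain. So we may cancel powers of $\phi$ and assume $g_0\ne0$. Then $|g_0|=O(|\phi|)$ on $\mathbb T$, and Theorem 9(1) for $g_0$ implies the same statement for $\phi$. ∎

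We now restore the repeated roots. Since $c'\le1$, the difference $\mathbf q_n-\mathbf q'_n$ is a sum of terms $n^j\rho^n\mathbf e'$, with $j\ge1$, $\rho$ a real root, and $\mathbf e'$ a unit vector. Discard the terms for which $B(\cdot,\mathbf e')$ vanishes on $\mathcal M$. If any remain, take the asymptotically largest and put $g=B(\cdot,\mathbf e')$. Then, uniformly on $\mathcal M$,
$$B(\boldsymbol\zeta,\mathbf q_n)=B(\boldsymbol\zeta,\mathbf q'_n)+n^j\rho^n\bigl(g(\boldsymbol\zeta)+o(1)\bigr).\tag{6}$$

If neither $\phi$ nor $g$ exists, then $m_n=0$ for large $n$, and the answer is YES. Otherwise exactly one of the following holds.

- **(A)** The function $\phi$ exists, and either $g$ does not exist or $\sigma>\rho$. Put $\psi=\phi$. Then $m_n=\sigma^n(\psi(\boldsymbol\gamma^n)+O(\tau^n))$.
- **(B)** The function $g$ exists, and either $\phi$ does not exist or $\sigma\le\rho$. Put $\psi=g\circ\boldsymbol\xi$. Here $m'_n=O(\rho^n)$. Evaluating (6) at minimisers for $m_n$ and $m'_n$, and using (5), gives $m_n=n^j\rho^n(\psi(\boldsymbol\gamma^n)+o(1))$.

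**Lemma 19.** *In both cases, the answer is YES if and only if $\psi\ge0$ on $\mathbb T$.*

*Proof.* Suppose that $\psi<-\varepsilon<0$ on a non-empty open set $V$. Then $U_n\ne\emptyset$ for all large $n$ with $\boldsymbol\gamma^n\in V$. By density and (5), for every $N$ the open set $\bigcup_{n\ge N}U_n$ meets $\boldsymbol\xi(V)$ in a dense subset. Baire's theorem gives a point in infinitely many $U_n$, so the answer is NO. (In [13], such a point on a circle is constructed with Ostrowski numeration.)

Now suppose that $\psi\ge0$. In case (A), Lemma 18 gives $m_n>0$ for all large $n$.

In case (B), suppose that $\boldsymbol\zeta$ lies in infinitely many $U_n$. Along these indices, (5) gives $\psi(\boldsymbol\gamma^n)=g(\boldsymbol\zeta)+O(\tau^n)$. Since $\psi$ is a non-zero trigonometric polynomial, Theorem 9(1) excludes $g(\boldsymbol\zeta)=0$. So $g(\boldsymbol\zeta)>0$, and (6) gives
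$$B(\boldsymbol\zeta,\mathbf q_n)\ge m'_n+n^j\rho^n\bigl(g(\boldsymbol\zeta)+o(1)\bigr)>0$$
for all large $n$. This is a contradiction. ∎

The criterion of Lemma 19 is decidable, which settles case 3.

It remains to check the last sentence of Theorem 7. Lemma 1 neither increases the order nor creates a repeated pair. If no pair is repeated, then $c,c'\le1$, and one of the three cases applies. If a pair is repeated and the order is at most 5, there is at most one further root, and it is real and simple. Then either $r<c$, or $r=1$ and $c=r'=0$. This completes the proof. ∎

## 7 Hardness

### 7.1 Gap tests

To approximate a finite constant $\Lambda\ge0$, it suffices to have a *gap test*. Given rationals $0<a<b$, such a test correctly asserts either $\Lambda\ge a$ or $\Lambda\le b$. Indeed, run it on $(j\varepsilon,(j+1)\varepsilon)$ for $j=1,2,\dots$ until it first makes the second assertion. Then $|\Lambda-j\varepsilon|\le\varepsilon$.

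Fix $a$, $b$, and a rational $\beta\in(\pi a,\pi b)$. We use the sequences of Ouaknine and Worrell [10]:
$$w_n^\pm=n(1-\cos2\pi nt)\pm\beta\sin2\pi nt .$$

**Lemma 20.** *One can compute $N$ and a rational $\delta_0>0$ such that, for $n\ge N$,*
$$n[nt]\le a\ \Rightarrow\ \min(w_n^+,w_n^-)<0,\qquad n[nt]\ge b\ \Rightarrow\ \min(w_n^+,w_n^-)\ge\delta_0/n .$$

*Proof.* With $s=\pi[nt]\in(0,\pi/2)$, the minimum equals $2\sin s\,(n\sin s-\beta\cos s)$. In the first case, the bracket is at most $\pi a-\beta\cos(\pi a/n)$, which is negative for large $n$. In the second case, for large $n$, the minimum multiplied by $n$ is at least
$$2n\sin(\pi b/n)\bigl(n\sin(\pi b/n)-\beta\bigr).$$
This converges at a computable rate to $2\pi b(\pi b-\beta)>0$. ∎

### 7.2 Embedding sequences in ellipsoids

Call a set $J$ of coordinates **balanced** if some real algebraic solution $u$, with $u_n>0$ for $n\ge1$, satisfies
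$$u_n^2=\sum_{j\in J}\omega_j\,q_{n,j}^2$$
for positive rationals $\omega_j$. Put $R_n=\sum_{j\notin J}q_{n,j}^2$. A **$J$-product** is a real algebraic linear combination of sequences $q_{n,i}q_{n,j}$ with $i\in J$ and $j$ arbitrary.

**Lemma 21.** *Let $J$ be balanced, let $(W_n)$ be a $J$-product, and let $\delta>0$ be rational. One can compute an ellipsoid that is non-negative at an index $n\ge1$ exactly when $W_n\ge\delta R_n$.*

*Proof.* Write $u_n=\langle\mathbf p,\mathbf q_n\rangle$ and $W_n=W(\mathbf q_n)$, where each monomial of the quadratic form $W$ contains a variable from $J$. Put
$$P(\mathbf q)=\sum_{j\in J}\omega_jq_j^2+\varepsilon\delta\sum_{j\notin J}q_j^2-\varepsilon W(\mathbf q).$$
For a suitable $C$, we have $|W(\mathbf q)|\le C\sum_{j\in J}q_j^2+\frac\delta2\sum_{j\notin J}q_j^2$. So $P$ is positive definite for small rational $\varepsilon>0$. Now $Q(\mathbf q_n)=\varepsilon(W_n-\delta R_n)$, and (4) applies. ∎

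**Lemma 22.** *Let $J$ be balanced and $t\in\mathcal T$. Suppose that*
$$nh_n,\qquad nh_n\cos2\pi nt,\qquad h_n\sin2\pi nt$$
*are $J$-products, where $h_n>0$ and $R_n\le Ch_n/n$ for $n\ge1$, with $C$ a known positive rational. Then an oracle for Problem 1 on this recurrence approximates $L(t)$, and an oracle for Problem 2 approximates $L_\infty(t)$.*

*Proof.* Apply Lemma 21 to $W_n=h_nw_n^\pm$, with $\delta=\delta_0/C$. By Lemma 20, for $n\ge N$, both ellipsoids are non-negative at $n$ if $\Delta_n\ge b$, and at least one is not if $\Delta_n\le a$.

If Problem 2 has answer YES for both, then $L_\infty\ge a$. Otherwise $L_\infty\le b$.

For Problem 1, shift both ellipsoids by $N$ steps, as in [13]. The shift is a linear automorphism of the solution space, so it preserves ellipsoids. The two answers give a gap test for $\inf_{n\ge N}\Delta_n$. Numerical evaluation gives one for $\min_{1\le n<N}\Delta_n$. Together they give a gap test for $L$. ∎

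We use three balanced sets.

- **The set $J_0$, for $r\ge c$.** The squares of the dominant coordinates of degree $j<r$ sum to a positive integer multiple of $n^{2j}$. For odd $r$, let $J_0$ consist of all dominant coordinates, and take $u_n=(1+n^2)^{(r-1)/2}$. For even $r$, let $J_0$ consist of the dominant coordinates of positive degree, and take $u_n=n(1+n^2)^{(r-2)/2}$. The binomial theorem shows that $J_0$ is balanced. In both cases $R_n=O(1)$.
- **The set $J_1=\{1,\ 2^{-n}\cos n\theta,\ 2^{-n}\sin n\theta,\ 4^{-n}\}$.** Take $u_n=1+4^{-n}$. Its square is $1+2\cdot4^{-n}(\cos^2n\theta+\sin^2n\theta)+16^{-n}$.
- **The set $J_2=J_1\cup\{2^{-n}\}$.** Take the same $u_n$, and write half of the middle term as $(2^{-n})^2$.

### 7.3 Uniform robustness: every wild type is hard

We prove Theorem 12(1). A wild type has $r\ge c$, a repeated root, and a non-real root.

First suppose that $(r,c)\ne(2,1)$. Given $t\in\mathcal T$, let $\gamma=e^{i\theta}$, with $\theta$ as in Table 2. Take the dominant roots to be $1,\gamma^{\pm1},\dots,\gamma^{\pm k}$, where $\gamma$ has multiplicity $c$ if $k\geq1$. Place non-dominant roots as the table indicates. Give all remaining real roots and pairs distinct rational moduli below $1/10$, and phases $1$ or $\gamma^{\pm1}$. The resulting recurrence is torsion-free and has the prescribed type.

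| | Type | Non-dominant roots placed | $\theta$ | $J$ | $h_n$ |
|---|---|---|---|---|---|
| 1 | $c\ge1$ and $r\ge3$; or $r=c=2$ | none | $2\pi t$ | $J_0$ | $n$ |
| 2 | $r=c=1$, $r'\ge2$ | $\frac12$ repeated | $2\pi t$ | $J_0$ | $2^{-n}$ |
| 3 | $r=c=1$, $c'\ge2$ | $\frac12\gamma^{\pm1}$ repeated | $\pi t$ | $J_0$ | $2^{-n}$ |
| 4 | $c=0$, $r\ge3$ odd, $r',c'\ge1$ | $\frac12$ and $\frac12\gamma^{\pm1}$ | $2\pi t$ | $J_0$ | $2^{-n}$ |
| 5 | $r',c'\ge2$ | $\frac12$ and $\frac12\gamma^{\pm1}$ repeated | $2\pi t$ | $J_0$ | $2^{-n}$ |
| 6 | $r'=1$, $c'\ge2$, some pair simple | $\frac12\gamma^{\pm1}$ and $\frac14$ simple; $\frac13\gamma^{\pm1}$ repeated | $\pi t$ | $J_1$ | $6^{-n}$ |
| 7 | $c'=1$, a simple and a repeated non-dominant real root | $\frac12\gamma^{\pm1}$ and $\frac12$ simple; $\frac14$ repeated | $2\pi t$ | $J_2$ | $8^{-n}$ |
| 8 | $c'=1$, two repeated real roots | $\frac12\gamma^{\pm1}$ simple; $\frac14$ and $\frac18$ repeated | $2\pi t$ | $J_1$ | $8^{-n}$ |

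*Table 2. The reductions. In rows 5–8, $c=0$ and $r=1$.*

**The rows are exhaustive.** Rows 1–3 cover $c\ge1$. If $c=0$, the failure of (c), (d) and (f) means that $r$ is odd and $r',c'\ge1$. Row 4 covers $r\ge3$, so let $r=1$. Outside row 5, the failure of (b) leaves two possibilities. If $r'=1<c'$, the failure of (g) gives row 6. If $c'=1<r'$, the failure of (h) gives row 7 or 8.

**Lemma 22 applies in every row.** In row 1, $R_n=O(1)$. Up to a polynomial factor, $R_n$ is at most $4^{-n}$ in rows 2–5, at most $9^{-n}$ in row 6, and at most $16^{-n}$ in rows 7 and 8. So $R_n=O(h_n/n)$, with a computable constant.

It remains to exhibit the three $J$-products. Write $\mathsf c=\cos n\theta$ and $\mathsf s=\sin n\theta$. In each product below, the first factor lies in $J$.

- Row 1 with $r\ge3$: $n^2\cdot1$, $\ n^2\cdot\mathsf c$, $\ n\cdot\mathsf s$.
- Row 1 with $r=c=2$: $n\cdot n$, $\ n\cdot n\mathsf c$, $\ n\cdot\mathsf s$.
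- Row 2: $1\cdot n2^{-n}$, $\ \mathsf c\cdot n2^{-n}$, $\ \mathsf s\cdot2^{-n}$.
- Row 4: $n\cdot2^{-n}$, $\ n\cdot2^{-n}\mathsf c$, $\ 1\cdot2^{-n}\mathsf s$.
- Row 5: each sequence is $1$ times a coordinate.
- Row 7: $2^{-n}\cdot n4^{-n}$, $\ 2^{-n}\mathsf c\cdot n4^{-n}$, $\ 2^{-n}\mathsf s\cdot4^{-n}$.
- Row 8: as in row 7, with the first product replaced by $1\cdot n8^{-n}$.
- Rows 3 and 6: multiply the coordinates in $J$ of phase $\gamma^{\pm1}$ by those of the repeated pair. Then use $\mathsf c^2+\mathsf s^2=1$, $\ \mathsf c^2-\mathsf s^2=\cos2\pi nt$, and $2\mathsf{sc}=\sin2\pi nt$.

**The types with $r=2$, $c=1$ and $k\ge2$.** Given $(t_1,t_2)$, take $e^{\pm2\pi it_1}$ and $e^{\pm2\pi it_2}$ as two of the dominant pairs. Choose all other phases among the powers of $e^{2\pi it_1}$. Here $J_0=\{n\}$ and $R_n=k+1+O(\tau^n)$. Apply Lemma 21 with
$$W_n=n(2-\cos2\pi nt_1-\cos2\pi nt_2),\qquad 2\pi^2a<\delta(k+1)<2\pi^2b .$$
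We have $8\Delta_n\le W_n\le2\pi^2\Delta_n$. If $W_n\le2\pi^2b$, then $[nt_i]^2=O(1/n)$, so $W_n=2\pi^2\Delta_n+O(1/n)$.

Beyond a computable index, the ellipsoid is therefore non-negative at $n$ if $\Delta_n\ge b$, and is not if $\Delta_n\le a$. The gap tests follow as in Lemma 22. ∎

In particular, exactly two types of order at most 5 are wild. One is the type used in [13], which is row 1 with $r=3$. The other is row 2, with three simple dominant roots and one double non-dominant real root.

### 7.4 Non-uniform robustness

We prove Theorem 12(2). As in [1], we place a hard sequence at the only point of tangency.

Let $\gamma=e^{2\pi it}$, and choose the roots as in §7.3. If $r\ge c\ge2$, put $h_n=n^{c-2}$. Otherwise make $\frac12$ and $\frac12\gamma^{\pm1}$ repeated roots, and put $h_n=2^{-n}$. For each sign, there is a linear form $\ell$ with $\ell(\mathbf q_n)=h_nw_n^\pm$.

Here $\mathbb T$ is a circle. If $r>c$, then $\mathcal M=\{\mathbf e\}$ and $\ell(\mathbf e)=0$. If $r=c$, then $\ell(\boldsymbol\xi(z))=|z-1|^2/2$. In both cases $\ell$ vanishes at $\boldsymbol\zeta_0=\boldsymbol\xi(1)$.

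Write $\mathbf q=x\boldsymbol\zeta_0+\mathbf y$ with $x=\langle\mathbf e,\mathbf q\rangle$, and set
$$\mathbf p=K\mathbf e,\qquad P(\mathbf q)=K^2x^2-2x\ell(\mathbf y)+\varepsilon\|\mathbf y\|^2 .$$
Then $Q(\mathbf q)=2x\ell(\mathbf y)-\varepsilon\|\mathbf y\|^2$. Since $\|\boldsymbol\xi(z)-\boldsymbol\zeta_0\|=O(|z-1|)$, a small rational $\varepsilon>0$ makes $Q$ positive on $\mathcal M\setminus\{\boldsymbol\zeta_0\}$. A large integer $K$ then makes $P$ positive definite.

Now (N) holds, $Q(\boldsymbol\zeta_0)=0$, and $B(\boldsymbol\zeta_0,\cdot)=\ell$. By Lemma 16, Problem 3 has answer YES exactly when $w^\pm$ is Ultimately Positive. By Lemma 20, the answers for the two signs give a gap test for $L_\infty(t)$. ∎

## 8 Extensions and Perspective

The reductions of §7 choose convenient recurrences within a type. If one coincidence between moduli is excluded, the dichotomy holds for each recurrence separately.

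**Theorem 23.** *Let $\mathbf a$ be torsion-free with $\rho_1=1$. Suppose that all its roots are dominant, or that none has modulus $\rho_2^2$. Then one can effectively produce one of the following:*

1. *decision procedures for Problems 1 and 2 on $\mathbf a$;*
2. *a number or pair $\mathbf t$ as in §4, together with procedures that approximate $L(\mathbf t)$ and $L_\infty(\mathbf t)$ using oracles for Problems 1 and 2, respectively, on $\mathbf a$ alone.*

*Proof.* Types (a) and (d) give outcome 1. The reduction in row 1 of Table 2 works for every recurrence of those types, and gives outcome 2.

Let $r=2$ and $c=1$. If the dominant phases generate a cyclic group, the proof of case (e) applies unchanged. Otherwise two of them are multiplicatively independent, and the two-dimensional reduction applies.

In the remaining cases, either $r=c=1$, or $c=0$ and $r$ is odd. Then $J_0$ contains all dominant coordinates, and the layer of $v$ at $1$ cannot be critical. If all roots are dominant, this gives outcome 1.

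Otherwise, for each $\rho_i\in(\rho_2^2,1)$, consider the products of dominant coordinates with coordinates of modulus $\rho_i$. Their complex span has a computable basis of sequences $n^j(\rho_i\eta)^n$, and this basis is closed under lowering $j$.

If one such basis contains $n\rho_i^n$ and also $n(\rho_i\eta)^n$ with $\eta\ne1$, then Lemma 22 applies with $h_n=\rho_i^n$ and $e^{2\pi it}=\eta$. If none does, Lemmas 3 and 14 show that no layer above $\rho_2^2$ is critical. When all those layers vanish, the leading layer is $Q(\mathbf x_2)<0$. So $v$ is never critical, and the procedure of §5 is correct. ∎

Our classification by type is complete for Problems 1 and 2. For Problem 3 it falls short on the types with $r=c=1$ and $c'\ge2$. The following example shows that a different arithmetic question arises there.

Take simple roots $1,e^{\pm i\theta}$ and double roots $\frac12,\frac12e^{\pm2\pi it}$, with $e^{i\theta}$ and $e^{2\pi it}$ multiplicatively independent. Let $\ell(\mathbf q_n)=2^{-n}w_n^\pm$. For small $\varepsilon>0$, put $\mathbf p=\sqrt2\,\mathbf e$ and $P(\mathbf q)=\|\mathbf q\|^2-2\varepsilon\langle\mathbf e,\mathbf q\rangle\ell(\mathbf q)$. By Lemma 16, Problem 3 asks whether
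$$1-\cos(n\theta-\varphi)+\varepsilon2^{-n}w_n^\pm$$
is Ultimately Positive for every real $\varphi$.

Both signs give YES if $L_\infty(t)>b$. By Baire's theorem, at least one sign gives NO if the points $e^{in\theta}$ with $n[nt]\le a$ are dense in some arc. The answer thus involves the distribution of one rotation along the good approximations of another. We can neither decide this question nor reduce the computation of $L_\infty(t)$ to it.

We also leave open whether the hypothesis on $\rho_2^2$ can be removed from Theorem 23, and we have not estimated running times.

## References

1. S. Akshay, H. Bazille, B. Genest, M. Vahanwala. On robustness for the Skolem, Positivity and Ultimate Positivity Problems. *Logical Methods in Computer Science* 20(2), 2024.
2. S. Almagor, T. Karimov, E. Kelmendi, J. Ouaknine, J. Worrell. Deciding ω-regular properties on linear recurrence sequences. *POPL*, 2021.
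3. F. Baccetti. The Skolem problem in arbitrary order and positivity for simple recurrences. arXiv:2612.33319, 2026.
4. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
5. J.-H. Evertse. On sums of $S$-units and linear recurrences. *Compositio Mathematica* 53(2), 225–244, 1984.
6. G. H. Hardy, E. M. Wright. *An Introduction to the Theory of Numbers*, 5th edition. Oxford University Press, 1979.
7. K. He, W. Jian. Effective noncancellation and positivity for simple linear recurrences. arXiv:2612.20630, 2026.
8. T. Karimov, E. Kelmendi, J. Nieuwveld, J. Ouaknine, J. Worrell. The power of Positivity. *LICS*, 2023.
9. D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*. Cambridge University Press, 1988.
10. J. Ouaknine, J. Worrell. Positivity problems for low-order linear recurrence sequences. *SODA*, 2014.
11. J. Ouaknine, J. Worrell. On the Positivity Problem for simple linear recurrence sequences. *ICALP*, 2014.
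12. J. Ouaknine, J. Worrell. Ultimate Positivity is decidable for simple linear recurrence sequences. *ICALP*, 2014.
13. M. Vahanwala. Robust Positivity Problems for Linear Recurrence Sequences. *FSTTCS*, 2023. arXiv:2305.04870.
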